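# Goto's unobstructedness theorem by averaging over a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto proved that the generalized complex structure induced by a $C^\infty$ logarithmic symplectic form on $(M,D)$ has Lie algebroid cohomology $H^\bullet(M\setminus D,\mathbb C)$ and unobstructed deformations. We give a short elementary proof. After averaging over rotations around $D$, a local cocycle of the deformation complex has the form $\frac{dz}{z}\wedge\beta+\gamma$ with $\beta$ and $\gamma$ smooth and closed, so the ordinary Poincaré lemma applies. The proof uses no Dolbeault lemma, no Poisson cohomology and no logarithmic comparison theorem.

## 1. The theorem

### Setting

Functions, vector fields and forms are complex valued. Let $D\subset M$ be a closed submanifold of real codimension two. A form given off $D$ is called *smooth* if it extends smoothly across $D$. Identities between smooth objects may be checked off $D$, since $M\setminus D$ is dense.

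A *$C^\infty$ logarithmic symplectic structure* [Go, §6] is a closed 2-form $\sigma$ on $M\setminus D$ with symplectic imaginary part and with the following local form. Near each point of $D$ there are smooth complex coordinates with $D=\{z_1=0\}$ and
$$\sigma=\frac{dz_1}{z_1}\wedge dz_2+dz_3\wedge dz_4+\dots+dz_{2m-1}\wedge dz_{2m}.$$
On overlaps, the functions $z_1$ differ by smooth nowhere vanishing factors.

Put $z=z_1$ and $w=z_2$, and let $x_j$ be the remaining real coordinates. From the local form we use only that
$$\sigma=\lambda\wedge dw+\tau,\qquad \lambda=\frac{dz}{z},\qquad \tau\text{ smooth}.\tag{1}$$

The pure spinors $e^\sigma$ off $D$ and $ze^\sigma$ near $D$ define a generalized complex structure $\mathcal J$. Its eigenbundle $L\subset (TM\oplus T^*M)\otimes\mathbb C$ is their annihilator. Off $D$, it consists of the elements
$$e_X=X-\iota_X\sigma .$$

We identify $\bar L$ with $L^*$ by the pairing $(X+\xi,Y+\eta)=\xi(Y)+\eta(X)$. The deformation complex of $\mathcal J$ is the Lie algebroid complex $(\Gamma(\wedge^\bullet L^*),d_L)$, with cohomology $H^\bullet(L)$. A maximal isotropic subbundle transverse to $\bar L$ is the graph $\{e+\iota_e\varepsilon : e\in L\}$ of a unique $\varepsilon\in\Gamma(\wedge^2L^*)$. By [LWX, Theorem 6.1], it is involutive if and only if
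$$d_L\varepsilon+\tfrac12[\varepsilon,\varepsilon]=0.\tag{MC}$$
The space of infinitesimal deformations is $H^2(L)$ [Gu, §5].

**Theorem (Goto).**

**(A)** *Restriction to $M\setminus D$ gives isomorphisms $H^k(L)\cong H^k(M\setminus D,\mathbb C)$ for all $k$.*

**(B)** *Deformations of $\mathcal J$ are unobstructed. Precisely, let $c_1,\dots,c_N\in H^2(M\setminus D,\mathbb C)$. There is a family $\varepsilon(a)$ of generalized complex deformations of $\mathcal J$, defined on a neighbourhood of $M\times\{0\}$ in $M\times\mathbb C^N$ and holomorphic in $a\in\mathbb C^N$, with*
$$\varepsilon(0)=0,\qquad \Big[\frac{\partial\varepsilon}{\partial a_j}(0)\Big]=c_j .$$
*If $M$ is compact, there is a family of generalized complex structures on $M$, parametrized by a neighbourhood of $0$ in $H^2(M\setminus D,\mathbb C)$, whose Kodaira–Spencer map is the identity under (A).*

Section 2 contains the whole proof. Sections 3 and 4 are supplements. Section 3 deduces the other usual formulations of unobstructedness, and Section 4 extends the proof to all stable generalized complex structures.

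### Previous proofs

Goto [Go] proves (A) through a chain of local comparisons:

1. The Lie algebroid complex is compared with the holomorphic Poisson complex. This is a theorem of Laurent-Gengoux, Stiénon and Xu [LSX], proved in [Go] with a twisted Dolbeault resolution.
2. The Poisson complex is identified with a complex of meromorphic forms.
3. That complex is compared with the holomorphic logarithmic complex, by showing that the quotient is acyclic.
4. The holomorphic logarithmic complex is compared with the complement, by the logarithmic comparison theorem (see [De]).

For (B) he also needs the comparison theorem for *smooth* logarithmic forms.

Cavalcanti and Gualtieri [CG] obtained unobstructedness independently, for all stable generalized complex structures. They deduce the smooth logarithmic comparison theorem from the local logarithmic cohomology, which they state without computation [CG, §1.1]. They then construct period maps. They treat the deformation complex separately, and prove it formal [CG, §4]. These are the two proofs I know.

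### What is new

The four comparisons above and the smooth logarithmic comparison are all replaced by one calculus lemma, Lemma 2 below. Its point is that rotation invariance alone forces a section of $\wedge^\bullet L^*$ to be a logarithmic form, and one of a very special shape.

Beyond the definitions, the proof uses Cartan's formula, the Poincaré lemma on a ball, the cohomology of a circle, and the principle behind the sheaf proof of de Rham's theorem:

> **(F)** If a morphism of bounded complexes of fine sheaves on a manifold induces isomorphisms on the cohomology of all stalks, then it induces isomorphisms on the cohomology of global sections.

Indeed, its mapping cone is a bounded exact complex of fine sheaves, and such a complex is exact on global sections [We, Ch. II, §3].

Several ingredients are borrowed. The use of (F), and the idea of deforming $\sigma$ by closed logarithmic forms, are in both [Go] and [CG]. Lemma 1 is a smooth analogue of Goto's step 2; compare [La] for real Poisson structures. Averaging is classical. Circle averaging followed by a divisibility argument appears in [CG, §1.3] for a different purpose: to show that a closed elliptic form vanishing along $D$ is exact near $D$.

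## 2. The proof

### Cochains as singular forms

For open $U\subset M$, let $\mathcal B(U)=\Omega^\bullet(U\setminus D)$. We consider two subcomplexes of the sheaf $\mathcal B$. Both equal $\mathcal B$ away from $D$.

* $\mathcal A_0$ consists of the *logarithmic forms*: those locally equal to $\lambda\wedge\beta+\gamma$ with $\beta,\gamma$ smooth. This does not depend on the chart, since a change of chart changes $\lambda$ by a smooth form.
* $\mathcal A_1$ is the sheaf of sections of $\wedge^\bullet L^*$. Off $D$, the anchor $e_X\mapsto X$ is an isomorphism of Lie algebroids. Restriction therefore embeds $\mathcal A_1$ in $\mathcal B$ and takes $d_L$ to $d$.

**Lemma 1.** *For $\nu=0,1$, in a chart as in (1), $\mathcal A_\nu$ is the exterior algebra over the smooth functions on*
$$\lambda,\quad z^{-\nu}dw,\quad d\bar z,\quad d\bar w,\quad dx_j.\tag{2}$$
*In particular, $\mathcal A_0\subset\mathcal A_1$.*

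*Proof.* For $\nu=0$ this follows from $dz=z\lambda$. For $\nu=1$, let $X$ run through the vector fields $z\partial_z,\ z\partial_w,\ \partial_{\bar z},\ \partial_{\bar w},\ \partial_{x_j}$ dual to (2). By (1), the sections $e_X$ are the images of
$$z\partial_z-dw,\quad z\partial_w+dz,\quad \partial_{\bar z},\quad \partial_{\bar w},\quad \partial_{x_j}$$
under the bundle automorphism $Y+\xi\mapsto Y+\xi-\iota_Y\tau$. They are therefore smooth and pointwise independent, also along $D$. So they form a frame of $L$, and (2) is the dual frame. ∎

### The local lemma

**Lemma 2.** *Let $U$ be a coordinate ball centred at a point of $D$. For $\nu=0,1$, the inclusion $\mathcal A_\nu(U)\subset\mathcal B(U)$ induces an isomorphism in cohomology.*

*Proof.* The map $z/|z|:U\setminus D\to S^1$ is a homotopy equivalence, so $1$ and $\lambda$ give a basis of the cohomology of $\mathcal B(U)$. It suffices to show that they span the cohomology of $\mathcal A_\nu(U)$. Let $\alpha\in\mathcal A_\nu(U)$ be closed.

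*Average.* Let $R_s(z,w,x)=(e^{is}z,w,x)$. This is the flow of $V=i(z\partial_z-\bar z\partial_{\bar z})$. The pullback $R_s^*$ multiplies $d\bar z$ and $dw/z$ by $e^{-is}$ and fixes the other generators in (2). The contraction $\iota_V$ takes each generator to a smooth function. So both operators preserve $\mathcal A_\nu(U)$. By Cartan's formula,
$$\frac1{2\pi}\int_0^{2\pi}R_\theta^*\alpha\,d\theta-\alpha
= d\left(\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\theta R_s^*\iota_V\alpha\;ds\,d\theta\right).$$
Both integrals have smooth coefficients with respect to (2), so they lie in $\mathcal A_\nu(U)$. We may thus assume that $\alpha$ is invariant.

*Divide.* Expand $\alpha$ in monomials in the generators (2). Consider a monomial that contains $\ell$ factors from $\{d\bar z,\ dw/z\}$. By invariance, its coefficient $f$ has weight $\ell$, meaning $R_s^*f=e^{i\ell s}f$. Hence $zf_z-\bar zf_{\bar z}=\ell f$. Suppress the variables $w,x$. For $\ell\geq1$ this identity gives
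$$\frac{d}{dt}\big(t^\ell f(tz)\big)=2z\,t^\ell f_z(tz),
\qquad\text{so}\qquad
f(z)=2z\int_0^1t^\ell f_z(tz)\,dt .$$
Thus $f/z$ is smooth, of weight $\ell-1$. By induction, $f/z^\ell$ is smooth.

Move one factor $z$ from $f$ to each of the $\ell$ factors. This writes $\alpha$ as a combination, with smooth coefficients, of monomials in
$$\lambda,\quad dw,\quad z\,d\bar z,\quad d\bar w,\quad dx_j .$$
Now substitute $z\,d\bar z=d|z|^2-|z|^2\lambda$. Since $\iota_V$ kills $d|z|^2$, $dw$, $d\bar w$ and $dx_j$, we obtain
$$\alpha=\lambda\wedge\beta+\gamma,\qquad \beta,\gamma\text{ smooth},\qquad \iota_V\beta=\iota_V\gamma=0 .$$

*Integrate.* We have $\iota_V\alpha=i\beta$ and $d\iota_V\alpha=\mathcal L_V\alpha=0$. So $\beta$ is closed, and then so is $\gamma$. By the Poincaré lemma on $U$, we can write $\beta=b+d\beta'$ and $\gamma=c+d\gamma'$, with $b,c$ constants and $\beta',\gamma'$ smooth. Therefore
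$$\alpha=c+b\lambda+d(\gamma'-\lambda\wedge\beta'),$$
and $\gamma'-\lambda\wedge\beta'$ lies in $\mathcal A_0(U)\subset\mathcal A_\nu(U)$. ∎

### Proof of (A)

The terms of $\mathcal A_0$, $\mathcal A_1$ and $\mathcal B$ are sheaves of $C^\infty_M$-modules, so they are fine. The inclusions $\mathcal A_\nu\subset\mathcal B$ are equalities off $D$. By Lemma 2 they induce isomorphisms on stalk cohomology at points of $D$. Hence (F) gives
$$H^k(\mathcal A_\nu(M))\xrightarrow{\ \cong\ }H^k(M\setminus D,\mathbb C),\qquad \nu=0,1.\tag{3}$$
The case $\nu=1$ is (A). ∎

### Proof of (B)

By the case $\nu=0$ of (3), each $c_j$ is represented by a closed logarithmic 2-form $\alpha_j$. Put
$$\alpha(a)=\sum_j a_j\alpha_j,\qquad \sigma_a=\sigma-\alpha(a).$$
In a chart, write $\sigma_a=\lambda\wedge\eta_a+\tau_a$ with $\eta_a,\tau_a$ smooth and affine in $a$. The spinor
$$ze^{\sigma_a}=(z+dz\wedge\eta_a)\wedge e^{\tau_a}$$
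is smooth, polynomial in $a$, and nowhere zero for $a=0$. It is pure wherever it is nonzero, because at each point it is a scalar or a decomposable 2-form times the exponential of a 2-form.

The annihilators of these spinors, and of $e^{\sigma_a}$ off $D$, agree on overlaps. They form a smooth family $L_a$ of maximal isotropic subspaces over an open neighbourhood $W$ of $M\times\{0\}$. This family is holomorphic in $a$, and $L_0=L$. Shrink $W$ so that the open conditions $L_a\cap\overline{L_a}=0$ and $L_a\cap\bar L=0$ hold.

Off $D$, $L_a$ is the graph of the closed form $-\sigma_a$, so it is involutive. For local sections $u_1,u_2,u_3$ of $L_a$, the function $([u_1,u_2],u_3)$ therefore vanishes off $D$, and hence everywhere. So $L_a$ is a generalized complex structure. It is the graph of a section $\varepsilon(a)$, with $\varepsilon(0)=0$.

We compute the derivative of $\varepsilon$ at a point off $D$. The element $e_X+\iota_X\alpha(a)$ lies in $L_a$, and its component in $L$ is $e_X+O(|a|)$. Pairing it with $e_Y$ gives
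$$\varepsilon(a)\big(e_X+O(|a|),\,e_Y\big)=\alpha(a)(X,Y).$$
Thus, off $D$ and by continuity everywhere,
$$\frac{\partial\varepsilon}{\partial a_j}(0)=\alpha_j\quad\text{in }\Gamma(\wedge^2L^*).\tag{4}$$

If $M$ is compact, then $M\setminus D$ is homotopy equivalent to a compact manifold with boundary. So $H^2(M\setminus D,\mathbb C)$ is finite dimensional, and we take the $c_j$ to be a basis. By compactness, $W$ contains $M\times B$ for a ball $B$ about $0$. This gives the required family. ∎

## 3. Other formulations of unobstructedness

The following statements follow from Section 2 by standard arguments, which we include for completeness.

**Corollary 3.** *For any $M$, compact or not, let $\mu\in t\,\Gamma(\wedge^2L^*)[[t]]$ solve (MC) modulo $t^{N+1}$. Then $\mu$ agrees modulo $t^{N+1}$ with a formal solution of (MC).*

*Proof.* As for any differential graded Lie algebra [GM], the gauge group $\exp(t\,\Gamma(L^*)[[t]])$ acts on such series and preserves (MC) modulo each power of $t$. The element $\exp(t^j\xi)$ changes a series by $-t^jd_L\xi$ modulo $t^{j+1}$.

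For closed logarithmic 2-forms $\alpha_1,\dots,\alpha_j$, let $E_j$ be the Taylor series of the solution $\varepsilon(t,t^2,\dots,t^j)$ constructed above. Put $E_0=0$. Each $E_j$ is a formal solution with coefficients defined on all of $M$. By (4),
$$E_j\equiv E_{j-1}+t^j\alpha_j \pmod{t^{j+1}}.$$

We choose the $\alpha_j$ inductively. Suppose that $j\le N$ and $\mu\equiv E_{j-1}$ modulo $t^j$, as holds for $j=1$. Subtracting the two equations (MC) shows that the coefficient of $t^j$ in $\mu-E_{j-1}$ is closed. By (3), it equals $\alpha_j+d_L\xi$ for some closed logarithmic $\alpha_j$ and some $\xi\in\Gamma(L^*)$. Then $\exp(t^j\xi)\cdot\mu\equiv E_j$ modulo $t^{j+1}$, and we replace $\mu$ by this series.

After $N$ steps, a gauge transformation $g$ takes the original $\mu$ to $E_N$ modulo $t^{N+1}$. The required solution is $g^{-1}\cdot E_N$. ∎

For compact $M$, recall Gualtieri's deformation theorem [Gu, §5.2]; see also [CP]. Let $G$ be the Green operator of the deformation complex for a Hermitian metric. For small harmonic $h\in\Gamma(\wedge^2L^*)$, let $\kappa(h)$ be the small solution of
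$$\kappa=h-\tfrac12d_L^*G[\kappa,\kappa].$$
It depends smoothly on $h$. The obstruction map $\Phi(h)$, the harmonic part of $[\kappa(h),\kappa(h)]$, is analytic. The deformation $\kappa(h)$ is integrable exactly when $\Phi(h)=0$. Every sufficiently small deformation of $\mathcal J$ is equivalent to one of these integrable $\kappa(h)$.

**Corollary 4.** *If $M$ is compact, then $\Phi$ vanishes near $0$. Thus the Kuranishi space of $\mathcal J$ is an open neighbourhood of $0$ in $H^2(M\setminus D,\mathbb C)$.*

*Proof.* Let $\mu=\sum_{j\ge1}t^j\kappa_j$ be the Taylor series of $\kappa(th)$. Let $q_j$ be the coefficient of $t^j$ in $\frac12[\mu,\mu]$. It depends only on $\kappa_1,\dots,\kappa_{j-1}$.

Since $\kappa_1=h$ is closed, $\mu$ solves (MC) modulo $t^2$. Suppose it solves (MC) modulo $t^j$, where $j\geq 2$. By Corollary 3, $q_j$ is exact. Hence
$$d_L\kappa_j=-d_Ld_L^*Gq_j=-q_j,$$
and $\mu$ solves (MC) modulo $t^{j+1}$. By induction every $q_j$ is exact. So the Taylor series of $\Phi(th)$ vanishes for every $h$, and analyticity gives $\Phi=0$ near $0$. ∎

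## 4. Stable structures

A generalized complex structure, possibly twisted by a closed real 3-form $H$, is *stable* [CG] if the degree-zero part $z$ of each local pure spinor $\rho$ vanishes transversally. Let $D$ be its zero set. Off $D$ we have $\rho=ze^\sigma$, where $\sigma$ is a 2-form on $M\setminus D$. Integrability says that $d\sigma=\pm H$, with a sign fixed by convention.

**Proposition 5.** *The Theorem holds for every stable generalized complex structure, with $H$ kept fixed under deformation.*

*Proof.* We first establish (1). Complete $z$ to coordinates on a ball centred at $p\in D$. The degree-two part $\rho_2=z\sigma$ of $\rho$ is smooth, and hence so is
$$dz\wedge\sigma=d\rho_2-z\,d\sigma.$$
Contracting with $\partial_z$ shows that $\sigma-\lambda\wedge\eta$ is smooth, where $\eta=\iota_{\partial_z}\rho_2$. Applying $d$ shows that $\lambda\wedge d\eta$ is smooth. Contracting this form with $z\partial_z$ shows that $d\eta$ lies in the ideal of smooth forms generated by $z$ and $dz$.

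The radial homotopy operator $K$ of the Poincaré lemma preserves this ideal, because $z$ is homogeneous of degree one. Put $w=K\eta$. Then $\eta-dw=Kd\eta$ lies in the ideal, so its product with $\lambda$ is smooth. Hence $\sigma=\lambda\wedge dw+\tau$ with $\tau$ smooth.

At $p$ we have $0\neq\rho=dz\wedge dw\wedge e^\tau$, so $dz$ and $dw$ are independent elements of $L_p$. Since $L\cap\bar L=0$, the covectors $dz,dw,d\bar z,d\bar w$ are independent at $p$. Thus $z,w$ are part of a coordinate system, and (1) holds.

Section 2 now applies with one change: $L_a$ is involutive off $D$ for the twisted bracket because $d\sigma_a=d\sigma$. ∎

The further results of [CG], on period maps, varying $H$ and formality, are not part of Goto's theorem and are not reproved here.
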